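\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\U}{\mathcal U}
\newcommand{\Nil}{\mathcal Nil}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\F}{\mathbf F_p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\K}{\mathbf K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{The growth of the nilpotent filtration\\ on the cohomology of spaces}
\author{Claude}
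\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far Schwartz's theorem on the Krull filtration and the
cohomology of spaces can be extended. Let $p$ be a prime and $X$ a space.
Denote by $w_X(s)$ the level, in the Krull filtration of the category of
unstable modules, of the $s$-th quotient of the nilpotent filtration of
$H^*(X;\F)$. Without any finiteness hypothesis, one of the following holds:
\begin{itemize}
\item $H^*(X;\F)$ is locally finite,
\item $w_X(s)$ is infinite for some $s$,
\item $\limsup w_X(s)/s>1$.
\end{itemize}

Kuhn's unbounded strong realization conjecture predicts that one of the first
two cases always occurs. We show that it is false at every prime, and that the
constant $1$ is optimal. For each $\varepsilon>0$ there is a space whose
cohomology is not locally finite, has finitely generated nilpotent quotients,
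and satisfies $w_X(s)\le(1+\varepsilon)s$ for all $s$.
\end{abstract}

Kuhn proposed in \cite{K} that the Steenrod algebra acts on the mod $p$
cohomology of a space in a way that is either very small or very large. His
conjectures are expressed by means of two filtrations of the category $\U$ of
unstable modules. The Krull filtration $\U_0\subset\U_1\subset\cdots$ starts with
the locally finite modules. The nilpotent filtration gives each module $M$ a
decreasing filtration $(M_s)$, with $M_s/M_{s+1}=\Sigma^sR_s(M)$ and $R_s(M)$
reduced. Set
\[
w_M(s)=\inf\{n\ge0\ :\ R_s(M)\in\U_n\}\in\mathbf N\cup\{\infty\},\qquad
W_M(q)=\max_{s\le q}w_M(s),
\]
and write $w_X$, $W_X$ when $M=H^*X$. The module $M$ is in $\U_n$ exactly when
$w_M\le n$.

Following his work \cite{S98} on finitely generated modules, Schwartz proved in
\cite{S01} that $H^*X$ is locally finite if $w_X$ is bounded, when $p=2$ and the
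modules $R_s(H^*X)$ are finitely generated. Dehon and Gaudens \cite{DG} removed
the finiteness hypothesis, and Gaudens and Schwartz \cite{GS} treated all primes.
The strongest result of this kind known to us is due to Nguyen The Cuong,
Gaudens, Powell and Schwartz \cite{CGPS}: it is enough that $w_X(s)-s$ be bounded
above. Our first theorem allows any error term $o(s)$.

\begin{thm}\label{A}
Let $X$ be a space. Suppose that $w_X(s)$ is finite for every $s$ and that
$\limsup_{s\to\infty}w_X(s)/s\le1$. Then $H^*X$ is locally finite.
\end{thm}

The \emph{unbounded strong realization conjecture} \cite[p.~326]{K} asserts that
the condition on the $\limsup$ is superfluous. It is equivalent to Conjecture~2
of \cite{CGPS}, and Gaudens \cite{G} proved it for $p=2$ when the Bockstein is
trivial in high degrees. In general it fails, and the constant in
Theorem~\ref{A} cannot be increased.

\begin{thm}\label{B}
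For every prime $p$ and every $\varepsilon>0$ there is a $2$-connected space $X$,
whose homotopy groups are finite $p$-groups, such that:
\begin{itemize}
\item $H^*X$ is not locally finite; more precisely $w_X(0)=w_X(1)=0$ and
$w_X(2)\neq0$,
\item each $R_s(H^*X)$ is finitely generated over the Steenrod algebra,
\item $w_X(s)\le(1+\varepsilon)s$ for all $s$.
\end{itemize}
\end{thm}

This space satisfies the finiteness hypothesis of \cite{S01}. It disproves
Conjecture~0.2 of that paper, even in the weak form which only asks for one
$R_s(H^*X)$ to be infinitely generated. It also contradicts Conjecture~0.3 there,
which places a quotient of infinite degree between $d$ and $2d$ when $R_d$ is the
first non-constant quotient and has finite degree. (Kuhn's bar filtration
examples, discussed in \cite{G}, already showed that the first quotient of
infinite degree can come arbitrarily late.) What does hold between $d$ and $2d$,
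for $p=2$, is that the degree at least doubles:

\begin{thm}\label{C}
For every space $X$ and every $q\ge0$,
\[
W_X(pq)\ \ge\ p\,W_X(q).
\]
If $X$ is pointed, all $p$-fold products vanish in $\tilde H^*X$, and $q\ge1$,
then $W_X(pq-1)\ge p\,W_X(q)$.
\end{thm}

For $p=2$, $q=1$ and nilpotent cohomology of finite type, the first inequality is
a theorem of \cite{CGPS}. Powell \cite{Po} refined it, and compared the first two
non-trivial quotients of the nilpotent filtration in general. The second
inequality settles Conjecture~0.1 of \cite{S01}, without its finiteness
assumption:

\begin{cor}
Let $p=2$ and $d\ge1$. Let $X$ be $2d$-connected, and suppose that
$M=\tilde H^*X$ has trivial products, that $M\in\Nil_d$ and that
$M/M_{2d}\in\U_1$. Then $M\in\Nil_{d+1}$.
\end{cor}

Indeed $2W_X(d)\le W_X(2d-1)\le1$. So $R_d(M)$ is concentrated in degree zero,
and it vanishes by connectivity.

We do not settle Conjecture~1 of \cite{CGPS}, where the hypothesis is a bound on
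the indecomposables of $H^*X$.

Here is the plan of the proofs. As in \cite{S98,S01}, the source of
non-realizability is the relation between $p$-th powers and Steenrod operations.
We use it on cochains, in the form $x^p=x$, and naturally in $V$ on the spaces
$\map(BV,X)$. This gives Theorem~\ref{C}. By iteration, a single inequality
$w_X(q)>q$ with $q\ge 1$ then forces $\limsup w_X(s)/s>1$ when $w_X$ is finite.
The remaining case is covered by the argument of \cite{GS,CGPS}.

The space of Theorem~\ref{B} is obtained from $K(\Z/p,3)$ by killing cohomology
classes, while keeping a non-trivial map from $\Sigma^2B\Z/p$. To know that this
can be continued indefinitely, we carry along a functor of $V$ which maps to
$\map_*(BV,X)$, and whose $j$-th homology is polynomial of degree at most
$\lambda j$. Each step increases $\lambda$, but by as little as one wishes.

Section~1 collects what is needed about the two filtrations. Theorems~\ref{C}
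and~\ref{A} are proved in Sections~2 and~3. Section~4 constructs an approximation
to the cochains of $BV$, which is used in Sections~5 and~6 to prove
Theorem~\ref{B}. The proof of one algebraic proposition is postponed to
Section~7.

\medskip
\textbf{The prime $p$ is arbitrary, and (co)homology has coefficients in $\F$.
The letter $V$ denotes a finite-dimensional $\F$-vector space, and $B=B\Z/p$. We
put $c=1$ if $p=2$ and $c=2$ if $p$ is odd.}

\section{The nilpotent filtration, the Krull filtration and polynomial functors}

Let $\cF$ be the category of functors from finite-dimensional $\F$-vector spaces
to $\F$-vector spaces, $I$ the inclusion functor, and $\cD$ the derived category
of $\cF$. Put $\Delta F(V)=F(V\oplus\F)/F(V)$. The degree of $F$ is the least
$n\ge0$ such that $\Delta^{n+1}F=0$, or $\infty$ if there is none. A functor is
\emph{finite} if it has a finite composition series; equivalently, it has finite
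degree and finite-dimensional values. The groups $\Ext^k_\cF$ between finite
functors are finite-dimensional \cite{FLS}.

Lannes' functor $T_V$ is left adjoint to $H^*BV\otimes-$, and $\bar T$ is left
adjoint to $\tilde H^*B\otimes-$. A module is \emph{reduced} if it has no
non-zero submodule in $\Nil_1$. We use the following standard facts
\cite{L,HLS,S94,K}.

\begin{thm}\label{facts}
\begin{enumerate}
\item The category $\U$ is locally noetherian. Modules in $\Nil_s$ vanish in
degrees less than $s$.
\item The functors $T_V$ and $\bar T$ are exact and commute with colimits,
suspension and the nilpotent filtration; $T_V$ commutes with tensor products. One
has $M\in\U_n$ if and only if $\bar T^{n+1}M=0$.
\item The functor $f(M)(V)=(T_VM)^0$ identifies $\U/\Nil_1$ with the category of
those objects of $\cF$ which are unions of finite subfunctors. If $M$ is finitely
generated, $f(M)$ is finite.
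\item A reduced module $R$ embeds in a product of modules $H^*BV$. It lies in
$\U_n$ if and only if $f(R)$ has degree at most $n$.
\end{enumerate}
\end{thm}

For an unstable module $M$, denote by $h^j_M$ the functor $V\mapsto(T_VM)^j$. One
has $\Delta^nh^j_M=h^j_{\bar T^nM}$.

\begin{lem}\label{Wh}
$W_M(q)=\max_{j\le q}\deg h^j_M$.
\end{lem}

\begin{proof}
Fix $n$ and put $M'=\bar T^{n+1}M$, so that $R_s(M')=\bar T^{n+1}R_s(M)$. We must
show that $R_s(M')=0$ for all $s\le q$ if and only if $h^j_{M'}=0$ for all
$j\le q$. If $M'\neq0$, let $s$ be least with $R_s(M')\ne0$. Then
$M'\in\Nil_s$, so $h^j_{M'}=0$ for $j<s$, while $h^s_{M'}=f(R_s(M'))\neq0$.
\end{proof}

The first part of the next lemma is Pirashvili's vanishing lemma \cite{Pi}.

\begin{lem}\label{pira}
\begin{enumerate}
\item Let $k\ge1$, let $G$ have degree less than $k$, and let $F_1,\dots,F_k$
vanish on the zero space. Then
$\Ext^*_\cF(G,F_1\otimes\dots\otimes F_k)=0=\Ext^*_\cF(F_1\otimes\dots\otimes F_k,G)$.
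\item If $F$ has degree $d$ with $1\le d<\infty$, there is a non-zero map
$I^{\otimes d}\to F$.
\end{enumerate}
\end{lem}

\begin{proof}
By the adjunctions between sum and diagonal, the groups in (1) are computed
between the functors of $k$ variables $G(V_1\oplus\dots\oplus V_k)$ and
$F_1(V_1)\otimes\dots\otimes F_k(V_k)$. The zero endomorphisms of the $V_i$ act
as central idempotents. They all act by zero on the second functor. The first is
a sum of functors on each of which one of them acts as the identity. This gives
(1). In (2), the $d$-th cross effect of $F$ is non-zero and additive in each
variable. It is therefore a sum of copies of $V_1\otimes\dots\otimes V_d$, and we
apply the adjunction.
\end{proof}

\begin{defn}
Let $d\ge1$. A property holds for \emph{almost all $v$ of weight $d$} if there is
a $\nu$ such that it holds for all $v=c(p^{n_1}+\dots+p^{n_d})$ with
$n_1\ge\nu$ and $n_{r+1}-n_r\ge\nu$ for $1\le r<d$.
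\end{defn}

The following is a variant of the weight criterion of Franjou and Schwartz
\cite{FS}. It is proved in Section~7.

\begin{prop}\label{count}
\begin{enumerate}
\item Let $M$ be finitely generated, $s\ge0$ and $d\ge1$. For almost all $v$ of
weight $d$, the dimension of $M^{s+v}$ is at least the number of composition
factors of degree $d$ of $f(R_s(M))$.
\item If $R$ is reduced and $f(R)$ is finite, then $R$ is finitely generated.
\end{enumerate}
\end{prop}

As in \cite{DG}, we avoid finiteness hypotheses by using Morel's profinite spaces
and their continuous cohomology. A Kan complex is \emph{$p$-finite} if it has
finitely many components and finitely many non-trivial homotopy groups, all of
them finite $p$-groups.

\begin{thm}[{\cite{L,Mo}, \cite[Sections 2 and 5]{DG}}]\label{morel}
Every space has the cohomology of a profinite space. For every profinite space
$Y$ there is a cofiltered diagram $(P_\alpha)$ of $p$-finite Kan complexes such
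that $H^*Y=\colim H^*P_\alpha$, and the evaluation maps induce a natural
isomorphism of algebras
\[
T_VH^*Y\cong\colim_\alpha H^*\map(BV,P_\alpha).
\]
There is also a pointed profinite space $\Delta Y$ with
$\tilde H^*\Delta Y\cong\bar TH^*Y$.
\end{thm}

The passage from $Y$ to $\Delta Y$ is Kuhn's reduction \cite{K}.

\section{The Frobenius map on cochains, proof of Theorem \ref{C}}

Let $M=H^*X$, write $h^j$ for $h^j_M$, and choose $(P_\alpha)$ as in
Theorem~\ref{morel}. Let $A^k(V)$ be the colimit over $\alpha$ of the algebras of
$\F$-valued functions on the $k$-simplices of $\map(BV,P_\alpha)$. Then $A$ is a
cosimplicial commutative algebra in $\cF$, and its normalized complex $\cN A$ has
cohomology $h^*$.

Let $S^p$ be the $p$-th symmetric power, $\mu\colon S^pA\to A$ the product, and
$\mathrm{Fr}\colon I\to S^p$ the natural linear map $x\mapsto x^p$. Since the
functions take values in $\F$,
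\begin{equation}\label{frob}
\mu\circ\mathrm{Fr}=\mathrm{id}_A .
\end{equation}

For $G\in\cF$, let $Z(G,q)$ be the cosimplicial functor whose normalized complex
is $G[-q]$.

\begin{lem}\label{sym}
The complex $\cN S^pZ(G,q)$ is concentrated in degrees $q\le j\le pq$. Its term of
degree $q$ is $S^pG$. Its other terms are direct factors of finite sums of copies
of $G^{\otimes p}$.
\end{lem}

\begin{proof}
The functor $Z(G,q)^j$ is a sum of copies of $G$ indexed by the monotone
surjections $\sigma\colon[j]\to[q]$. The $i$-th codegeneracy is the projection
onto the summands with $\sigma(i)=\sigma(i+1)$. Now $S^pZ(G,q)^j$ is the sum of
the functors $\bigotimes_\sigma S^{m_\sigma}G$ with $\sum m_\sigma=p$. The
intersection of the kernels of the codegeneracies consists of the summands such
that, for each $i<j$, some $\sigma$ with $m_\sigma>0$ has
$\sigma(i)\ne\sigma(i+1)$. Each $\sigma$ has exactly $q$ such jumps, so
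$j\le pq$. If $j>q$, at least two of the $m_\sigma$ are non-zero. They are then
all less than $p$, and the summand is a direct factor of $G^{\otimes p}$.
\end{proof}

\begin{prop}\label{prod}
Suppose that $h^q$ has degree $d$ with $1\le d<\infty$, that $\deg h^i<d$ for
$i<q$, and that $\deg h^i<pd$ for $i<pq$. Then the product
$(h^q)^{\otimes p}\to h^{pq}$ is non-zero, and $\deg h^{pq}\ge pd$.
\end{prop}

\begin{proof}
Put $G=I^{\otimes d}$ and $Z=Z(G,q)$, and choose a non-zero map
$x_0\colon G\to h^q$. The obstructions to realizing it by a morphism
$x\colon G[-q]\to\cN A$ of $\cD$ lie in the groups $\Ext^{q+1-i}(G,h^i)$, $i<q$.
These vanish by Lemma~\ref{pira}.

Using an injective resolution of $\cN A$ and the Dold--Kan correspondence, we
represent $x$ by maps of cosimplicial functors $Z\to A'\leftarrow A$, the second
being a quasi-isomorphism. A quasi-isomorphism of cosimplicial vector spaces is a
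homotopy equivalence, so $S^pA\to S^pA'$ is again a quasi-isomorphism. The
diagram
\[
S^pZ\longrightarrow S^pA'\longleftarrow S^pA\stackrel{\mu}{\longrightarrow}A
\]
thus defines a morphism $\varphi\colon\cN S^pZ\to\cN A$ of $\cD$. By
\eqref{frob}, $\varphi\circ\mathrm{Fr}=x$.

Let $\pi\colon G^{\otimes p}\to h^{pq}$ be $x_0^{\otimes p}$ followed by the
product. By Lemma~\ref{pira} it is enough to prove that $\pi\neq0$. Suppose that
$\pi=0$. The map $\cN(Z^{\otimes p})\to\cN S^pZ$ is surjective and both complexes
vanish above degree $pq$. Hence $G^{\otimes p}=H^{pq}\cN(Z^{\otimes p})$ maps onto
$H^{pq}\cN S^pZ$. The composite of this map with $H^{pq}(\varphi)$ is $\pi$, up to
sign. So $H^{pq}(\varphi)=0$.

Let $L\subset\cN S^pZ$ be the subcomplex of terms of degree greater than $q$.
These terms are direct factors of sums of copies of $I^{\otimes pd}$, so
Lemma~\ref{pira} gives $\Hom_\cD(L,\tau^{<pq}\cN A)=0$. As $L$ vanishes above
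degree $pq$, it follows that
\[
\Hom_\cD(L,\cN A)=\Hom_\cD(L,\tau^{\le pq}\cN A)\longrightarrow
\Hom_\cF(H^{pq}L,h^{pq})
\]
is injective. Therefore $\varphi$ restricts to zero on $L$, and factors through
the quotient $(S^pG)[-q]$.

In particular $H^q(\varphi)$ factors through a map $S^pG\to h^q$. This map is
zero, since $S^pG$ is a quotient of $I^{\otimes pd}$ and $\deg h^q<pd$. Thus
$x_0=H^q(\varphi)\circ H^q(\mathrm{Fr})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $d=W_X(q)$. There is nothing to prove if $d$ is $0$ or $\infty$. Otherwise,
by Lemma~\ref{Wh}, there is a least $q'\le q$ with $\deg h^{q'}=d$.
Proposition~\ref{prod} shows that $\deg h^i\ge pd$ for some $i\le pq'$. This is
the first inequality, and it also shows that $q'\ge1$.

If $p$-fold products vanish in $\tilde H^*X$, they vanish in $T_V\tilde H^*X$,
which contains $h^{q'}(V)$. Proposition~\ref{prod} then forces $\deg h^i\ge pd$
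for some $i<pq'$.
\end{proof}

\section{Maps to the cohomology of $K(\Z/p,2)$, proof of Theorem \ref{A}}

The next statement is the case treated in \cite{CGPS}, and the idea of extending
from $\Sigma B$ to $K(\Z/p,2)$ is that of Gaudens and Schwartz \cite{GS}. We give
a cohomological version of their argument, which needs no finiteness hypothesis.

\begin{prop}\label{gs}
Let $Y$ be a profinite space and $M=H^*Y$. Let $\gamma(n)$ be the lowest degree
in which $\bar T^nM$ is non-zero, or $\infty$ if $\bar T^nM=0$. If $\gamma(n)-n$
is bounded below for $n\ge1$, then $M$ is locally finite.
\end{prop}

\begin{proof}
Suppose that $\bar TM\ne0$, and choose $n_0\ge1$ minimizing $\gamma(n)-n$. After
replacing $Y$ by $\Sigma\Delta^{n_0-1}Y$, there is an $s\ge1$ such that
\begin{equation}\label{conn}
(\bar TM)^s\ne0,\qquad(\bar T^nM)^j=0\quad\text{for }n\ge1,\ j<s+n-1 .
\end{equation}

Let $V_\bullet$ be the nerve of $\Z/p$, a simplicial vector space with
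$V_k=(\Z/p)^k$. The simplicial space $BV_\bullet$ has realization
$K=K(\Z/p,2)$. Denote its skeletal filtration by $K_1=\Sigma B\subset
K_2\subset\cdots$. With $(P_\alpha)$ as in Theorem~\ref{morel}, let
$E^\bullet_\alpha$ be the cosimplicial spectrum
\[
E^k_\alpha=\mathrm{fibre}\big(\Sigma^\infty_+\map(BV_k,P_\alpha)\to
\Sigma^\infty_+P_\alpha\big),
\]
the map being evaluation at the base point. Evaluation gives a cosimplicial map
from $E^\bullet_\alpha$ to the function spectra
$F(\Sigma^\infty BV_\bullet,\Sigma^\infty_+P_\alpha)$. On partial homotopy
totalizations it yields maps
$K_n\wedge\Tot_nE_\alpha\to\Sigma^\infty_+P_\alpha$, compatible as $n$ and
$\alpha$ vary. Put $J_n=\colim_\alpha H^*\Tot_nE_\alpha$. The spaces $K_n$ are of
finite type and the spectra $\Tot_nE_\alpha$ are $(-n-1)$-connected. We thus
obtain compatible maps of modules over the Steenrod algebra
\[
M\longrightarrow\tilde H^*K_n\otimes J_n .
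\]

The fibre of $\Tot_n\to\Tot_{n-1}$ is the $n$-fold desuspension of the normalized
part of $E^n_\alpha$. In the colimit, the cohomology of that normalized part is
the quotient of $T_{V_n}M$ by the images of the $n$ degeneracies, which is
$\bar T^nM$. So $J_0=0$, and there are exact sequences
\[
(\Sigma^{-n}\bar T^nM)^{i-1}\to J_{n-1}^i\to J_n^i\to(\Sigma^{-n}\bar T^nM)^i .
\]
Moreover $J_1=\Sigma^{-1}\bar TM$, and for $n=1$ the map above is, up to sign,
the unit $M\to\tilde H^*B\otimes\bar TM$.

By \eqref{conn}, each $J_n$ vanishes below degree $s-1$, and the maps
$J_{n-1}^{s-1}\to J_n^{s-1}$ are injective. A non-zero linear form on
$J_1^{s-1}=(\bar TM)^s$ therefore extends to compatible module maps
$J_n\to\Sigma^{s-1}\F$. These give compatible maps
$M\to\Sigma^{s-1}\tilde H^*K_n$, the first of which is non-zero. In the limit we
get a non-zero map $M\to\Sigma^{s-1}\tilde H^*K$.

The module $H^*K$ is reduced. For $p=2$ it is a polynomial algebra; for $p$ odd
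see \cite[Section~5]{CGPS}. Hence there is a non-zero map
$M\to\Sigma^{s-1}\tilde H^*BV$ for some $V$. By adjunction, $\bar T^nM$ is
non-zero in degree $s-1$ for some $n\ge1$. This contradicts \eqref{conn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $W_X(q)\ge q+1$ for some $q\ge1$. By Theorem~\ref{C}, for each $k$
there is an $s_k\le p^kq$ with
\[
w_X(s_k)\ge p^k(q+1)\ge(1+1/q)\,s_k .
\]
Since $w_X$ takes finite values, $s_k$ tends to infinity, and this contradicts the
hypothesis. So $W_X(q)\le q$ for all $q\ge1$. By Lemma~\ref{Wh}, the space
$(\bar T^nH^*X)^j=\Delta^nh^j(0)$ is then zero for $n>\max(j,1)$, and
Proposition~\ref{gs} applies.
\end{proof}

\section{The Eilenberg--Moore filtration on the cochains of $BV$}

\textbf{In Sections 4 to 6, complexes and spaces depend contravariantly on $V$.
We regard them as functors of $V^*$, so that complexes define objects of $\cD$.}
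We write $H_j=H^{-j}$, and $\tau_{\ge N}$, $\tau_{<N}$ for the homological
truncations. Let $\tilde C^*$ denote the complex $V\mapsto\tilde C^*(BV)$ of
reduced cochains.

\begin{defn}
A complex $C$ has \emph{slope at most $\lambda$} if $H_jC=0$ for $j<0$, and
$H_jC$ is a finite functor of degree at most $\lambda j$ for $j\ge0$.
\end{defn}

The aim of this section is the following result.

\begin{prop}\label{approx}
For $1\le\lambda\le2$ and $a\ge1$ there are a bounded complex $\Psi(\lambda,a)$ of
slope at most $\lambda$ and a morphism $\Psi(\lambda,a)\to\tilde C^*[a]$ with the
following properties.
\begin{enumerate}
\item If $C$ has slope at most $\lambda$, the map
$\Hom_\cD(C,\Psi(\lambda,a))\to\Hom_\cD(C,\tilde C^*[a])$ is bijective.
\item The composition factors of $H_j\Psi(\lambda,a)$ occur in
$\bigoplus_{m\le2j}I^{\otimes m}$, and their number is bounded in terms of $j$ and
$p$ alone.
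\item Fix $s\ge0$, $d\ge1$ and $N$. For almost all $v$ of weight $d$, and all
$j<N$, one has $H_j\Psi(\lambda,s+v)=0$ unless $j\le s$ and $d\le\lambda j$.
\end{enumerate}
\end{prop}

By the computations of Serre and Cartan, $H=H^*K(V,2)$ is, naturally in $V$, the
free graded commutative algebra (polynomial if $p=2$) on a graded space $U$. This
space has one copy of $V^*$ in degree $e+1$ for each $e\in\mathcal E$, where
\[
\mathcal E=\{2^i\}_{i\ge0}\quad(p=2),\qquad
\mathcal E=\{1\}\cup\{2p^i\}_{i\ge0}\cup\{2p^i+1\}_{i\ge1}\quad(p\text{ odd}).
\]
For $m\ge1$, let $Q_{m,t}$ be the part of $\Tor^H_m(\F,\F)$ of internal degree
$t+m$. Put $Q_{m,t}=0$ for $m\le0$.

\begin{lem}\label{Q}
For $m\ge1$, $Q_{m,t}$ is a subfunctor of a sum of copies of $I^{\otimes m}$
indexed by the $m$-tuples of elements of $\mathcal E$ with sum $t$. Moreover
$\Ext^k_\cF(G,Q_{m,t})=0$ whenever $k<m-\deg G$.
\end{lem}

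\begin{proof}
The bar complex of $H$ splits according to word length in $U$. As $H$ is a Koszul
algebra, the part of word length $m$ has homology only in bar degree $m$. So
there is a natural exact sequence
\[
0\to\Tor^H_m\to U^{\otimes m}=(\bar H^{\otimes m})_{(m)}\to
(\bar H^{\otimes(m-1)})_{(m)}\to\dots\to\bar H_{(m)}\to0,
\]
where $\bar H$ is the augmentation ideal and the index denotes word length. This
gives the first assertion. In each internal degree, the term
$(\bar H^{\otimes(m-i)})_{(m)}$ is a finite sum of tensor products of $m-i$
functors vanishing at zero. If $i\le k<m-\deg G$, it receives no $\Ext$ from $G$,
by Lemma~\ref{pira}. The second assertion follows by dimension shifting.
\end{proof}

Let $\bar A$ be the reduced normalized cochains of the standard simplicial model
of $K(V,2)$. It vanishes below degree $2$. Consider the reduced bar construction
\[
\cB=\bigoplus_{m\ge1}\bar A^{\otimes m}[m].
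\]
The Eilenberg--Moore theorem \cite{Sm}, applied to the natural fibration
$BV\to EBV\to K(V,2)$, gives a natural chain of quasi-isomorphisms between $\cB$
and $\tilde C^*$. Filter $\cB$ by the subcomplexes
\[
\Fil_n\cB=\bigoplus_{m\ge1}\big(\tau^{\le n}(\bar A^{\otimes m})\big)[m].
\]
Then $\Fil_0\cB=0$, each $\Fil_n\cB$ is bounded, and $\Fil_{2t+1}\cB^t=\cB^t$. The
complex $\gr_n\cB$ maps quasi-isomorphically onto the part of internal degree $n$
of the reduced bar complex of $H$. Hence
\begin{equation}\label{gr}
H^t(\gr_n\cB)=Q_{n-t,\,t}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{approx}]
We truncate $\cB$ along a line, in the manner of Deligne's d\'ecalage. Put
$n(t)=t+\lfloor\lambda(a-t)\rfloor$. Since $1\le\lambda\le2$, the difference
$n(t)-n(t+1)$ is $0$ or $1$. Define a subcomplex $\cB'\subset\cB$ by
\[
\cB'^{\,t}=\{x\in\Fil_{n(t)}\cB^t\ :\ dx\in\Fil_{n(t+1)}\cB^{t+1}\},
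\]
and put $\Psi(\lambda,a)=\cB'[a]$. Give $\cB'$ and $\cB/\cB'$ the induced
filtrations. Inside $\gr_n\cB^t$, the subfunctor $\gr_n\cB'^{\,t}$ is:
\begin{itemize}
\item everything, if $n\le n(t+1)$,
\item the cocycles, if $n=n(t)>n(t+1)$,
\item zero, if $n>n(t)$.
\end{itemize}
So $\gr_n\cB'$ is the canonical truncation of $\gr_n\cB$ which keeps the degrees
$t$ with $n\le n(t)$. Write $j=a-t$ and $m=n-t$; this condition becomes
$m\le\lambda j$. By \eqref{gr}, the functor $Q_{m,a-j}$ occurs in $H_j$ of
$\gr(\cB'[a])$ if $m\le\lambda j$, and in $H_j$ of $\gr((\cB/\cB')[a])$ if
$m>\lambda j$. There is no other homology.

In particular $H_j\Psi(\lambda,a)$ has a finite filtration whose quotients are
subquotients of the $Q_{m,a-j}$ with $1\le m\le\lambda j$, each used once. By
Lemma~\ref{Q}, $\Psi(\lambda,a)$ has slope at most $\lambda$.

(1) We must show that $C$ has no non-zero morphism to $(\cB/\cB')[a]$ or to
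$(\cB/\cB')[a-1]$. The quotient of $\cB/\cB'$ by its stage $\Fil_{2a+1}$ vanishes
in cohomological degrees at most $a$, so it does not contribute. It remains to
see that $\Hom_\cD(C,Q_{m,a-j}[j'])=0$ for $m>\lambda j$ and $j'\in\{j-1,j\}$.
This group is built from subquotients of the $\Ext^{j'-i}(H_iC,Q_{m,a-j})$ with
$0\le i\le j'$. These vanish by Lemma~\ref{Q}, because
\[
j'-i\le\lambda(j-i)<m-\lambda i\le m-\deg H_iC .
\]

(2) It suffices to bound, independently of $t$, the number of $m$-tuples in
$\mathcal E$ with sum $t$. The largest entry lies in $[t/m,t]$, and the number of
elements of $\mathcal E$ in this interval is bounded in terms of $m$. Conclude by
induction on $m$.

(3) Let $v=c(p^{n_1}+\dots+p^{n_d})$, and suppose that
$H_j\Psi(\lambda,s+v)\ne0$ with $j<N$. Then $s+v-j$ is a sum of
$m\le\lambda j\le2N$ elements of $\mathcal E$. So it equals $r+ct'$, where
$0\le r\le m$ and $t'$ is a sum of at most $m$ powers of $p$. Denoting by $\alpha$
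the sum of the digits in base $p$, we have $\alpha(t')\le m$ and
\[
t'=p^{n_1}+\dots+p^{n_d}+b,\qquad b=(s-j-r)/c,\qquad|b|\le s+3N .
\]
Take $n_1$ large compared with $s$ and $N$. If $b<0$, then $\alpha(t')>2N$, which
is impossible. So $b\ge0$, which gives $j\le s$, and
$d\le d+\alpha(b)=\alpha(t')\le m\le\lambda j$.
\end{proof}

\section{Construction of spaces by killing cohomology classes}

We work in the homotopy theory of contravariant functors from finite-dimensional
vector spaces to pointed simplicial sets, with objectwise weak equivalences. For
a complex $C$, let $\K(C)$ be the functor associated with $\tau_{\ge0}C$ by the
Dold--Kan correspondence. There are natural identifications
\begin{equation}\label{adj}
[\Phi,\K(C)]\cong\Hom_\cD(\tilde C_*\Phi,C),\qquad
\map_*(BV,K(\F,a))\simeq\K(\tilde C^*[a])(V),
\end{equation}
where $\tilde C_*\Phi$ is the complex of reduced chains. We say that $\Phi$ has
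slope at most $\lambda$ if $\tilde C_*\Phi$ has.

\begin{lem}\label{slope}
\begin{enumerate}
\item In a natural fibre sequence with simply connected base and connected fibre,
if the base and the fibre have slope at most $\lambda$, so has the total space.
\item If $C$ is bounded, has slope at most $\lambda$, and $H_jC=0$ for $j<2$, then
$\K(C)$ has slope at most $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Serre spectral sequence, since degrees add under tensor
product. By (1) and the Postnikov tower, it is enough to prove (2) for $C=G[j]$.
The algebra $H^*K(G(V),j)$ is generated by the images of $H^j=G(V)^*$ under
Steenrod operations. So $H^k$ is naturally a quotient of a finite sum of tensor
powers $(G(V)^*)^{\otimes r}$ with $r\le k/j$. Hence $H_k$ is finite of degree at
most $(k/j)\deg G\le\lambda k$.
\end{proof}

\begin{defn}
A \emph{pair of slope at most $\lambda$} consists of a $2$-connected pointed
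$p$-finite space $X$, a functor $\Phi$ with simply connected values and of slope
at most $\lambda$, and a natural map $\rho\colon\Phi(V)\to\map_*(BV,X)$.
\end{defn}

Let $(X,\Phi)$ be such a pair, with $1\le\lambda\le2$. A class $y\in H^aX$,
$a\ge1$, gives by composition with $\rho$ a map $\Phi\to\K(\tilde C^*[a])$. By
\eqref{adj} and Proposition~\ref{approx}(1), this map corresponds to a unique
morphism
\[
\tilde y\in\Hom_\cD(\tilde C_*\Phi,\Psi(\lambda,a)),
\]
which depends linearly on $y$. We call $y$ \emph{$N$-negligible} if $a\ge N$ and
$\tilde y$ has zero image in $\Hom_\cD(\tilde C_*\Phi,\tau_{<N}\Psi(\lambda,a))$.
For $a\ge N$ these classes form a subspace of $H^aX$, whose codimension is at most
\begin{equation}\label{codim}
\delta(\Phi,\lambda,N,a)=\sum_{0\le i\le j<N}
\dim\Ext^{j-i}_\cF\big(\tilde H_i\Phi,H_j\Psi(\lambda,a)\big).
\end{equation}

\begin{prop}\label{kill}
Let $(X,\Phi)$ be a pair of slope at most $\lambda\in[1,2]$, let $N\ge5$, and let
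$L\subset H^*X$ be a finitely generated submodule. There are a pair $(X',\Phi')$
of slope at most $\lambda'=\lambda N/(N-1)$, and maps $X'\to X$, $\Phi'\to\Phi$
compatible with $\rho$ up to homotopy, such that:
\begin{enumerate}
\item both maps are isomorphisms on homotopy and on homology in degrees at most
$N-2$,
\item for $a\ge N$, the image of $L^a$ in $H^aX'$ has dimension at most
$\delta(\Phi,\lambda,N,a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L'$ be the submodule generated by the $N$-negligible classes of $L$. As $L$
is noetherian, $L'$ is generated by finitely many such classes $y_1,\dots,y_r$, of
degrees $a_1,\dots,a_r\ge N$. Each $\tilde y_i$ lifts to
$\tau_{\ge N}\Psi(\lambda,a_i)$. With
$\Theta=\bigoplus_i\tau_{\ge N}\Psi(\lambda,a_i)$, we get a square
\[
\begin{array}{ccc}
\Phi(V)&\longrightarrow&\K(\Theta)(V)\\
\downarrow&&\downarrow\\
\map_*(BV,X)&\longrightarrow&\prod_i\map_*(BV,K(\F,a_i))
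\end{array}
\]
which commutes in the homotopy category of functors. Let $X'$ be the homotopy
fibre of $(y_i)\colon X\to\prod_iK(\F,a_i)$, and $\Phi'$ the homotopy fibre of
$\Phi\to\K(\Theta)$. A choice of homotopy in the square gives a natural map
$\Phi'(V)\to\map_*(BV,X')$ lying over $\rho$.

The fibres of $X'\to X$ and $\Phi'\to\Phi$ are $\prod_iK(\F,a_i-1)$ and
$\K(\Theta[-1])$. Both are $(N-2)$-connected, which proves (1). The module $L'$
maps to zero in $H^*X'$, which proves (2).

Finally, $H_j(\Theta[-1])$ is zero for $j<N-1$. For $j\ge N-1$ it is finite, of
degree at most $\lambda(j+1)\le\lambda'j$. By Lemma~\ref{slope}, $\Phi'$ has slope
at most $\lambda'$.
\end{proof}

\section{End of the construction, proof of Theorem \ref{B}}

We may assume $\varepsilon\le1$. Choose increasing integers $N_n\ge n+5$,
$n\ge0$, with $\prod_nN_n/(N_n-1)\le1+\varepsilon$. Put $\lambda_0=1$ and
$\lambda_{n+1}=\lambda_nN_n/(N_n-1)$, so that $1\le\lambda_n\le1+\varepsilon$.

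Start from
\[
X_0=K(\F,3),\qquad\Phi_0(V)=K(V^*,2),
\]
with $\rho$ induced by the inclusion
$H^1(BV)[2]\simeq(\tau^{\le1}\tilde C^*)[3]\to\tilde C^*[3]$. By
Lemma~\ref{slope} this is a pair of slope at most $1$. Given $(X_n,\Phi_n)$, let
$L_n\subset H^*X_n$ be the submodule generated by the classes of degree at most
$n$. Define $(X_{n+1},\Phi_{n+1})$ by applying Proposition~\ref{kill} to
$\lambda_n$, $N_n$ and $L_n$.

Let $X$ be the homotopy limit of the $X_n$. The map $X\to X_n$ is an isomorphism
on homotopy and on cohomology in degrees at most $N_n-2$. So $X$ is $2$-connected,
its homotopy groups are finite $p$-groups, and $M=H^*X=\colim H^*X_n$. The image
$M(n)\subset M$ of $L_n$ is the submodule generated by the classes of degree at
most $n$. It is finitely generated, and $M$ is the increasing union of the $M(n)$.

\begin{lem}\label{alive}
The module $M$ is not locally finite, and $W_M(2)\ge1$.
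\end{lem}

\begin{proof}
Let $\iota\in H^3X_0$ be the fundamental class, and let $z\in H^1B$ be a
generator. Since $\pi_2\Phi_n(\Z/p)\cong\pi_2\Phi_0(\Z/p)=H^1B$, the map $\rho$
provides, for each $n$, a map $\Sigma^2B\to X_n$ which pulls $\iota$ back to
$\pm\Sigma^2z$. A Steenrod operation which kills $\iota$ in $M$ kills it in some
$H^*X_n$, and hence kills $\Sigma^2z$. So the submodule of $M$ generated by
$\iota$ maps onto $\Sigma^2F(1)$, where $F(1)\subset\tilde H^*B$ is generated by
$z$. As $\bar T$ is exact and $\bar TF(1)=\F$, we get $(\bar TM)^2\neq0$. Now apply
Lemma~\ref{Wh}.
\end{proof}

\begin{lem}\label{bound}
For each $s$ there is a constant $C_s$ such that, for all $n$ and all $d\ge1$,
the functor $f(R_s(M(n)))$ has at most $C_s$ composition factors of degree $d$.
It has none if $d>(1+\varepsilon)s$, or if $s\le1$.
\end{lem}

\begin{proof}
Fix $s$, $n$ and $d$. By Propositions~\ref{count}(1) and~\ref{kill}(2), for almost
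all $v$ of weight $d$ the number of these factors is at most
\[
\dim M(n)^{s+v}\le\delta(\Phi_n,\lambda_n,N_n,s+v).
\]
By Proposition~\ref{approx}(3), for almost all $v$ the only non-zero terms of the
sum \eqref{codim} have $j\le s$ and $d\le\lambda_nj$. There are none if
$d>(1+\varepsilon)s$. There are none if $s\le1$ either, since $\Phi_n$ is simply
connected.

In general the remaining terms are
$\dim\Ext^{j-i}(\tilde H_i\Phi_n,H_j\Psi(\lambda_n,s+v))$ with $i\le j\le s$. The
finite functor $\tilde H_i\Phi_n$ is independent of $n$ for large $n$. By
Proposition~\ref{approx}(2), the second argument has bounded length, and its
composition factors belong to a finite list. Since $\Ext$ groups between finite
functors are finite-dimensional, the sum is bounded independently of $n$, $d$ and
$v$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
One has $M(n)_s=M(n)\cap M_s$. So $f(R_s(M))$ is the increasing union of the
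functors $f(R_s(M(n)))$. Each of them has at most $\dim H^sX$ constant composition
factors. By Lemma~\ref{bound} their lengths are then bounded independently of $n$.
Thus $f(R_s(M))$ is finite, of degree at most $(1+\varepsilon)s$, and it is
constant for $s\le1$.

It follows that $w_X(s)\le(1+\varepsilon)s$ and $w_X(0)=w_X(1)=0$. By
Proposition~\ref{count}(2), $R_s(M)$ is finitely generated. Lemma~\ref{alive}
gives $w_X(2)\neq0$.
\end{proof}

\section{Proof of \ref{count}}

The module $F(1)\subset\tilde H^*B$ is the module of primitives. It has a basis
$z_i=u^{p^i}$, $i\ge0$, where $u$ is the polynomial generator, of degree $c$. For
$p$ odd one adds the exterior generator $z_{-1}$.

Let $R$ be reduced, with $f(R)$ of degree $d$, where $1\le d<\infty$. Then
$\bar T^dR$ is non-zero and reduced, and $\bar T^{d+1}R=0$. So $\bar T^dR$ is
concentrated in degree zero. Consider the unit
\[
\eta\colon R\longrightarrow(\tilde H^*B)^{\otimes d}\otimes\bar T^dR,
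\]
which is non-zero. Its composite with the reduced coproduct in any of the $d$
factors is adjoint to a map out of $\bar T^{d+1}R=0$. Therefore $\eta$ takes its
values in $F(1)^{\otimes d}\otimes\bar T^dR$.

\begin{lem}\label{digits}
Such a module $R$ is non-zero in degree $v$ for almost all $v$ of weight $d$.
\end{lem}

\begin{proof}
By the above, $R$ has a quotient which is a non-zero submodule of
$F(1)^{\otimes d}$. Choose in this submodule a non-zero homogeneous element
\[
x=\sum_{\mathbf i}\kappa_{\mathbf i}\,z_{i_1}\otimes\dots\otimes z_{i_d},
\qquad\kappa_{\mathbf i}\in\F .
\]
In Milnor's coaction on $z_i$, the coefficient of $z_n$, for $n\ge\max(i,0)$, is
$\theta(n,i)=\xi_{n-i}^{p^i}$ if $i\ge0$, and $\theta(n,-1)=\tau_n$. So the
coefficient of $z_{n_1}\otimes\dots\otimes z_{n_d}$ in the coaction on $x$ is
\[
\sum_{\mathbf i}\pm\kappa_{\mathbf i}\,\theta(n_1,i_1)\cdots\theta(n_d,i_d).
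\]
Suppose that $n_1$ and the differences $n_{r+1}-n_r$ are positive and exceed all
the indices occurring in $x$. Then the monomials in this sum are non-zero and
pairwise distinct, so the sum is non-zero. Hence some Steenrod operation sends
$x$ to a non-zero element of degree $c(p^{n_1}+\dots+p^{n_d})$.
\end{proof}

We prove (1). The module $R_s(M)$ is finitely generated, so $f(R_s(M))$ is finite.
By Theorem~\ref{facts}(3), a composition series of this functor comes from a
finite filtration of $R_s(M)$. Consider a quotient of this filtration which
corresponds to a factor of degree $d$. Its largest reduced quotient satisfies the
hypothesis of Lemma~\ref{digits}, so it is non-zero in degree $v$ for almost all
$v$ of weight $d$. We add these contributions, and use that $\Sigma^sR_s(M)$ is a
subquotient of $M$.

We prove (2) by induction on the degree $d$ of $f(R)$. If $d=0$, then $R$ is
finite-dimensional and concentrated in degree zero. If $d\ge1$, the space
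$\bar T^dR=\Delta^df(R)(0)$ is finite-dimensional. The image of $\eta$ therefore
lies in a finite sum of copies of the finitely generated module
$F(1)^{\otimes d}$, and is finitely generated. Let $R'$ be the kernel of $\eta$.
The injection $\bar T^dR'\to\bar T^dR$ is adjoint to the zero map, so
$\bar T^dR'=0$. By induction $R'$ is finitely generated, and hence so is $R$.
\qed

\end{document}
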